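# EFFICIENT PREDICTION FOR AUTOREGRESSIVE MODELS BEYOND DONSKER CLASSES

Claude

*Autonomous unpublished manuscript*

In parametric autoregressive models with independent innovations, conditional expectations can be estimated efficiently, uniformly over a class of functions, if the influence functions form a Donsker class and a bias condition holds. The convolution theorem only requires them to be pregaussian. We construct an estimator, not depending on the class, that works under this weaker condition. For bounded classes the innovation density need only be positive, with finite variance and finite Fisher information. For von Mises functionals of any order, and for prediction at lag one, pregaussianity is necessary and sufficient for efficient estimation. At higher lags it suffices together with continuity in the autoregression parameter, and without continuity no efficient estimator need exist. As applications we treat conditional distribution functions of arbitrary lag and conditional laws in total variation.

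**1. Introduction.** Let $X_{1-p},\dots,X_n$ be observations from a stationary and ergodic process
$$X_i=r_\vartheta(\mathbf X_{i-1})+\varepsilon_i,\qquad \mathbf X_{i-1}=(X_{i-p},\dots,X_{i-1}).$$
The innovations $\varepsilon_i$ are i.i.d. with mean zero and independent of the past. Their density $f$ and the parameter $\vartheta\in\mathbb R^d$ are unknown. Given $\mathbf X_n=\mathbf x$, the next $m$ values are a function $\varrho_\vartheta$ of $m$ innovations, so
$$E(q(X_{n+1},\dots,X_{n+m})\mid\mathbf X_n=\mathbf x)=\psi(q\circ\varrho_\vartheta,f),\qquad \psi(h,f)=\int h(\mathbf y)\prod_{j=1}^mf(y_j)\,d\mathbf y .$$
The derivative of $\psi(h,\cdot)$ at $f$ is represented by the projection
$$\bar h(y)=\sum_{j=1}^mE(h(\varepsilon_1,\dots,\varepsilon_m)\mid\varepsilon_j=y).$$

Müller, Schick and Wefelmeyer [7] replace $f$ by a weighted kernel estimator based on residuals. Their Theorem 2.2 leads to efficiency uniformly over $q\in\mathcal Q$ under three main conditions. The projections and their small shifts must form a Donsker class, they must depend continuously on the parameter, and they must satisfy a second-order bias bound. The conditions are verified for lags one and two. For distribution functions this uses a Lipschitz density and, at lag two, bracketing and Lipschitz-type conditions on $r_\vartheta$. Later, Schick and Wefelmeyer [11, 13] obtained efficient estimators in $L_1$ for the two-step and stationary densities of the linear AR(1) model. Vianna [15] treats finitely many impulse responses of smooth nonlinear models.

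The convolution theorem gives a much weaker necessary condition: the projections must be pregaussian. We ask whether this condition is also sufficient, and obtain the following answers with a single estimator.

(i) It is sufficient for von Mises functionals of every order and for prediction at lag one (Theorems 2.1, 3.1 and 5.1). No bias condition is needed. For bounded classes we assume of $f$ only positivity, finite variance and finite Fisher information.

(ii) At every higher lag it is sufficient if the projections are continuous in $\vartheta$ in a Gaussian norm. For bounded classes, this continuity is necessary for efficiency uniformly in $\vartheta$ (Proposition 5.1). Without it the answer is negative, for all estimators, already at lag two of the AR(1) model (Theorem 5.2).

(iii) Both conditions hold automatically for joint conditional distribution functions of any lag (Theorem 4.1). For estimation in total variation, pregaussianity reduces to the finiteness of one integral (Theorem 4.2).

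For i.i.d. data, the idea of passing beyond Donsker classes by means of a histogram is due to Radulović and Wegkamp [8, 9]. They consider Lipschitz densities bounded away from zero on a bounded support. Further central limit theorems for density estimators over pregaussian classes are in [3, 10]. Mendelson and Zinn [6] cover all pregaussian classes, but their modified empirical process depends on the class and on its unknown $L_2$-metric. The uniform mean estimator of Bartl and Mendelson [1] needs this metric up to constants.

Our main tool is a histogram that splits a block containing $N$ observations into about $N^{1/2}$ bins. The bins are then short enough for the bias to vanish and full enough for a Gaussian comparison, even in the tails. The resulting inequality, Lemma 2.1, appears to be new for i.i.d. data as well. We combine it with Le Cam's classical devices of discretization and one-step correction.

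Our estimator differs from that of [7] and is a signed measure. For classes growing like $|y|^\gamma$ we use moments of order $2+4\gamma$, and we do not know whether this can be lowered when $\gamma>0$. For Donsker classes the moment condition of [7] is enough (Proposition 2.1).

Section 2 contains the general result. Sections 3 and 4 apply it to prediction. Section 5 treats efficiency and the necessity of the conditions. The histogram inequality is proved in Section 6.

**2. Corrected von Mises processes of residuals.** Write $(\mathbf X,\varepsilon)$ for $(\mathbf X_0,\varepsilon_1)$, $F$ for the law of $\varepsilon$, $\sigma^2$ for its variance and $\|\cdot\|_2$ for the norm of $L_2(F)$. Fix $\gamma\ge0$ and put
$$V(y)=(1+|y|)^\gamma,\qquad \|g\|_V=\int V|g|\,dy.$$
Bounded classes correspond to $\gamma=0$. The letter $c$ denotes constants, and outer probabilities are used where needed.

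ASSUMPTION F. The density $f$ is positive and absolutely continuous, $\ell=-f'/f$ is in $L_2(F)$, and $E|\varepsilon|^{2+4\gamma}<\infty$.

It follows that $f$ is bounded and $\|f'\|_V<\infty$.

ASSUMPTION R. There is a function $\dot r$ with $E[\dot r(\mathbf X)\dot r(\mathbf X)^\top]$ finite and positive definite such that, for each $c$,
$$\sup_{|\tau-\vartheta|\le cn^{-1/2}}\sum_{i=1}^n\big(r_\tau(\mathbf X_{i-1})-r_\vartheta(\mathbf X_{i-1})-\dot r(\mathbf X_{i-1})^\top(\tau-\vartheta)\big)^2=o_p(1).$$

This is weaker than Assumption R of [7]. As there, let $\mathcal V$ consist of the $v\in L_2(F)$ with $Ev(\varepsilon)=E[\varepsilon v(\varepsilon)]=0$. The projection of $g$ onto $\mathcal V$ is
$$g^\#(y)=g(y)-Eg(\varepsilon)-\sigma^{-2}E[\varepsilon g(\varepsilon)]y.$$
Put $\mu=E\dot r(\mathbf X)$ and $B(g)=E[g(\varepsilon)\ell(\varepsilon)]\mu$.

Let $W$ be the isonormal Gaussian process on $L_2(F)$. For $\mathcal G\subset L_2(F)$, let $w(\mathcal G)$ be the supremum of $E\max_{g\in\mathcal G_0}|W(g)|$ over finite $\mathcal G_0\subset\mathcal G$. We use the following standard facts [5, 14].

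- We have $\|g\|_2\le2w(\mathcal G)$ for $g\in\mathcal G$.
- By the Sudakov–Fernique inequality, $w(T\mathcal G)\le\|T\|w(\mathcal G)$ for bounded linear $T$.
- A bounded set $\mathcal G$ is *pregaussian*, that is, $W$ has a tight version in $\ell_\infty(\mathcal G)$, if and only if for each $\delta>0$ there is a map $\pi:\mathcal G\to\mathcal G$ with finite range and $w(\{g-\pi g:g\in\mathcal G\})\le\delta$.

We now define the estimator. Put
$$L=n^{1/(4+6\gamma)},\qquad b=L^{-1-2\gamma},$$
so that $b=n^{-1/4}$ for bounded classes. Given $n$ points, cut the line into *blocks* $[kb,(k+1)b)$, $k\in\mathbb Z$. Cut a block containing $N\ge1$ points into $\lceil N^{1/2}\rceil$ *bins* of equal length. The *square-root histogram* is $\sum_AN_A\mathbf 1_A/(n|A|)$, where $A$ runs through the bins and $N_A$ is the number of points in $A$.

Let $\tilde\vartheta$ be $n^{1/2}$-consistent, and let $\bar\vartheta$ be a nearest point of $n^{-1/2}\mathbb Z^d$. Denote the corresponding residuals by $\tilde\varepsilon_i$ and $\bar\varepsilon_i$. Let $\hat f$ be the square-root histogram of the $\bar\varepsilon_i$, and $\tilde f$ their ordinary histogram with bin width $n^{-1/3}$. Set
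$$s=\frac1n\sum_{i=1}^n(\bar\varepsilon_i-\tilde\varepsilon_i),\qquad \lambda=\sum_{i=1}^n\tilde\varepsilon_i\Big/\sum_{i=1}^n\tilde\varepsilon_i^2,$$
$$\Delta(y)=\hat f(y)-\tilde f(y)+n^{-1/4}\big(\tilde f(y+n^{1/4}s)-\tilde f(y)\big)-\lambda y\tilde f(y).$$
The term with $s$ undoes the discretization. The term with $\lambda$ is an additive version of the weighting in [7]. The corrected von Mises statistic is
$$\hat\psi(h)=\psi(h,\tilde f)+\sum_{j=1}^m\int h(\mathbf y)\Delta(y_j)\prod_{k\ne j}\tilde f(y_k)\,d\mathbf y.\tag{2.1}$$

Consider measurable functions $h_{\tau,q}$ on $\mathbb R^m$, indexed by the parameter $\tau$ and by $q$ in a set $\mathcal Q$. With $\vartheta^+=\bar\vartheta+n^{1/4}(\tilde\vartheta-\bar\vartheta)$, we estimate $\kappa(q)=\psi(h_{\vartheta,q},f)$ by
$$\hat\kappa(q)=\hat\psi(h_{\bar\vartheta,q})+n^{-1/4}\big(\psi(h_{\vartheta^+,q},\tilde f)-\psi(h_{\bar\vartheta,q},\tilde f)\big).\tag{2.2}$$
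We impose the following conditions, for a constant $K$ and vectors $\Psi_q$:
$$|h_{\tau,q}(\mathbf y)|\le KV(y_1)\cdots V(y_m)\qquad\text{for $\tau$ near $\vartheta$},\tag{2.3}$$
$$\sup_q\big|\psi(h_{\tau,q},f)-\kappa(q)-\Psi_q^\top(\tau-\vartheta)\big|=o(|\tau-\vartheta|),\tag{2.4}$$
$$w(\{\bar h_{\tau,q}-\bar h_{\vartheta,q}:q\in\mathcal Q\})\to0\qquad\text{as }\tau\to\vartheta.\tag{2.5}$$
The first two imply $\sup_q|\Psi_q|<\infty$. The last two are trivial if $h_{\tau,q}$ does not depend on $\tau$. Write
$$\bar{\mathcal H}=\{\bar h_{\vartheta,q}:q\in\mathcal Q\},\qquad D_q=\Psi_q-B(\bar h^\#_{\vartheta,q}).$$

LEMMA 2.1. *Suppose Assumption F holds. Let $f_n$ be the square-root histogram of $\varepsilon_1,\dots,\varepsilon_n$. There are numbers $\delta_n\to0$ and sets $\Gamma_n$ with $F(\Gamma_n)\to1$ such that, for every class $\mathcal G$ with envelope $KV$,*
$$n^{1/2}E\sup_{g\in\mathcal G}\Big|\int g(f_n-f)\,dy\Big|\le9\,w(\mathcal G\mathbf 1_{\Gamma_n})+K\delta_n.\tag{2.6}$$
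*For $y\in\Gamma_n$ and $|u|\le b$ we have $f(y)\le4f(y+u)$. Moreover, $\|f_n-f\|_V=o_p(n^{-1/6})$. The ordinary histogram $f_n^*$ with bin width $n^{-1/3}$ satisfies $\|f_n^*-f\|_V=O_p(n^{-1/3})$ and $\int|y|V|f_n^*-f|\,dy=o_p(1)$.*

THEOREM 2.1. *Suppose Assumptions F and R and (2.3)–(2.5) hold, and $\bar{\mathcal H}$ is pregaussian. Then $n^{1/2}(\hat\kappa-\kappa)$ is asymptotically tight in $\ell_\infty(\mathcal Q)$, and for each $q$,*
$$\hat\kappa(q)-\kappa(q)=\frac1n\sum_{i=1}^n\bar h^\#_{\vartheta,q}(\varepsilon_i)+D_q^\top(\tilde\vartheta-\vartheta)+o_p(n^{-1/2}).\tag{2.7}$$
*Suppose also that $\tilde\vartheta-\vartheta=n^{-1}\sum_i\varphi(\mathbf X_{i-1},\varepsilon_i)+o_p(n^{-1/2})$, where $\varphi=\varphi(\mathbf X,\varepsilon)$ is square integrable, $E(\varphi\mid\mathbf X)=0$, and $E[\varphi v(\varepsilon)]=0$ for $v\in\mathcal V$. Then $n^{1/2}(\hat\kappa-\kappa)$ converges weakly in $\ell_\infty(\mathcal Q)$ to a centered Gaussian process $Z$ with*
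$$E[Z(q)Z(q')]=E[\bar h^\#_{\vartheta,q}(\varepsilon)\bar h^\#_{\vartheta,q'}(\varepsilon)]+D_q^\top E[\varphi\varphi^\top]D_{q'}.$$

PROOF. *Step 1: reduction to independent observations.* Call a deterministic sequence $\tau_n=\vartheta+n^{-1/2}t_n$ *local* if $t_n$ is bounded. Keep the law of $\mathbf X_0$ and run the recursion with $\tau_n$. By local asymptotic normality [4], the log-likelihood ratio of this law to the true one is
$$t_n^\top n^{-1/2}\sum_i\dot r(\mathbf X_{i-1})\ell(\varepsilon_i)-\tfrac12\|\ell\|_2^2\,E[(t_n^\top\dot r(\mathbf X))^2]+o_p(1).$$
The two laws are therefore mutually contiguous. Under the new law, the residuals at $\tau_n$ are i.i.d. with density $f$.

With probability arbitrarily close to one, $\bar\vartheta$ equals one of boundedly many local sequences. Hence an $o_p$ or $O_p$ statement that holds for every local sequence under the new law also holds under the true law, with $\bar\vartheta$ in place of $\tau_n$. In particular, the rates in Lemma 2.1 apply to $\hat f$ and $\tilde f$.

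*Step 2: linearization.* Assumption R and the ergodic theorem give
$$s=\mu^\top(\tilde\vartheta-\bar\vartheta)+o_p(n^{-1/2}),\qquad \lambda=\sigma^{-2}\Big(\frac1n\sum_i\varepsilon_i-\mu^\top(\tilde\vartheta-\vartheta)\Big)+o_p(n^{-1/2}).$$
Since $\|f'\|_V<\infty$, we have $\|f(\cdot+u)-f-uf'\|_V=o(u)$. Replacing $\tilde f$ by $f$ in the difference quotient in $\Delta$ costs $O_p(n^{-1/4-1/3})$. Replacing it in the last term costs $o_p(n^{-1/2})$. Thus
$$\|\Delta+\tilde f-f-\eta\|_V=o_p(n^{-1/2}),\qquad \eta(y)=\hat f(y)-f(y)+sf'(y)-\lambda yf(y).$$
In particular, $\|\Delta\|_V=o_p(n^{-1/6})$.

Write $\tilde f=f+(\tilde f-f)$ in (2.1) and multiply out. Terms with two factors $\tilde f-f$ are $O_p(n^{-2/3})$. Terms with one such factor and a factor $\Delta$ are $o_p(n^{-1/2})$. Both bounds are uniform over the functions satisfying (2.3).

Replacing $\tilde f$ by $f$ in the second term of (2.2) costs $O_p(n^{-1/4-1/3})$. By (2.4), that term is therefore $\Psi_q^\top(\tilde\vartheta-\bar\vartheta)+o_p(n^{-1/2})$, uniformly in $q$. Using (2.4) once more, we obtain
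$$\sup_q\Big|\hat\kappa(q)-\kappa(q)-\Psi_q^\top(\tilde\vartheta-\vartheta)-\int\bar h_{\bar\vartheta,q}\,\eta\,dy\Big|=o_p(n^{-1/2}).\tag{2.8}$$

*Step 3: smooth functions.* Let $g$ be twice continuously differentiable with compact support. The support meets $O(1/b)$ blocks $C$, with counts $N_C$. Summing over these blocks,
$$\Big|\int g\hat f\,dy-\frac1n\sum_ig(\bar\varepsilon_i)\Big|\le\frac{cb}n\sum_CN_C^{1/2}\le c(b/n)^{1/2}=o(n^{-1/2}).$$
Taylor's formula, Assumption R and the identity $Eg'(\varepsilon)=E[g(\varepsilon)\ell(\varepsilon)]$ give
$$\frac1n\sum_ig(\bar\varepsilon_i)=\frac1n\sum_ig(\varepsilon_i)-B(g)^\top(\bar\vartheta-\vartheta)+o_p(n^{-1/2}).$$
Now insert the expansions of $s$ and $\lambda$, and use $B(g^\#)=B(g)-\sigma^{-2}E[\varepsilon g(\varepsilon)]\mu$. This yields
$$\int g\eta\,dy=\frac1n\sum_ig^\#(\varepsilon_i)-B(g^\#)^\top(\tilde\vartheta-\vartheta)+o_p(n^{-1/2}).\tag{2.9}$$

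*Step 4: approximation.* Choose $\pi$ for $\bar{\mathcal H}$ with $\delta=1/(2k)$. Truncate and mollify its finitely many values, so that the $L_2(F)$-errors sum to at most $1/(2k)$. We obtain finitely many functions $g_{k,q}$ as in Step 3, with an envelope $cV$ independent of $k$, such that
$$w(\{\bar h_{\vartheta,q}-g_{k,q}:q\in\mathcal Q\})\le1/k.$$
Of (2.5) we use only the following consequence: for every local sequence,
$$w(\{(\bar h_{\tau_n,q}-\bar h_{\vartheta,q})\mathbf 1_{\Gamma_n}:q\in\mathcal Q\})\to0.\tag{2.10}$$

Let $k_n\to\infty$ and $\mathcal G_n=\{\bar h_{\tau_n,q}-g_{k_n,q}:q\in\mathcal Q\}$. Then $w(\mathcal G_n\mathbf 1_{\Gamma_n})\to0$. Since $F(\Gamma_n)\to1$ and $V\in L_2(F)$, also $\sup_{\mathcal G_n}\|g\|_2\to0$. The first fact, with (2.6) and Step 1, controls the part $\hat f-f$ of $\eta$. The second controls its other two parts, by the Cauchy–Schwarz inequality. As $k_n$ was arbitrary, for each $\delta>0$,
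$$\lim_{k\to\infty}\limsup_{n\to\infty}P\Big(n^{1/2}\sup_q\Big|\int(\bar h_{\bar\vartheta,q}-g_{k,q})\eta\,dy\Big|>\delta\Big)=0.$$

By (2.8) and (2.9), $n^{1/2}(\hat\kappa-\kappa)$ is thus approximated by processes that, for fixed $k$, are bounded in probability in a finite-dimensional subspace of $\ell_\infty(\mathcal Q)$. This proves asymptotic tightness. The right side of (2.9) is continuous in $g\in L_2(F)$, so letting $k\to\infty$ gives (2.7). The last assertion follows from the martingale central limit theorem. □

The next result gives the conclusions of [7], Theorem 2.2, for all envelopes allowed there. It needs neither the shifted class nor the bias condition (2.11) of that paper.

PROPOSITION 2.1. *Let Assumption F hold with $\gamma=0$, and let Assumption R hold. Let $V\ge1$ be any measurable function with $V(y+u)\le cV(y)$ for $|u|\le1$ and $E[(1+|\varepsilon|)^\alpha V^2(\varepsilon)]<\infty$ for some $\alpha>1$. Suppose that (2.3) and (2.4) hold, that $\{\bar h_{\tau,q}:\tau\text{ near }\vartheta,\ q\in\mathcal Q\}$ is Donsker, and that $\sup_q\|\bar h_{\tau,q}-\bar h_{\vartheta,q}\|_2\to0$ as $\tau\to\vartheta$. Take for $\hat f$ the ordinary histogram with bin width $n^{-3/5}$. Then the conclusions of Theorem 2.1 hold, with (2.7) uniform in $q$.*

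PROOF. The bounds (6.2) below apply to this $V$. They give the required rates for $\tilde f$ and $\|\hat f-f\|_V=O_p(n^{-1/5})$. For i.i.d. data they also show that $\hat f$ is within $O_p(n^{-3/5})$ of the density $f^\circ$ defined there.

Now $\int gf^\circ dy$ is the conditional expectation of $n^{-1}\sum_ig(\varepsilon_i)$ given the bins of the observations. By Jensen's inequality, (2.6) holds with its first term replaced by the expected supremum of the empirical process over $\mathcal G$. For the classes $\mathcal G_n$ this tends to zero by the Donsker property ([14], Lemma 2.3.11). In Step 3 the first error is $O(n^{-3/5})$, and the rest of the proof is unchanged. Both sides of (2.7) are now asymptotically tight after scaling, so the expansion is uniform. □

**3. Conditional expectations of arbitrary lag.** Fix $\mathbf x$ and $m$. Let $Y^\tau=\varrho_\tau(\varepsilon_1,\dots,\varepsilon_m)$ be the path defined by
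$$Y^\tau_j=r_\tau(\mathbf Y^\tau_{j-1})+\varepsilon_j,\qquad \mathbf Y^\tau_0=\mathbf x.$$
Its density is $p_\tau(\mathbf y)=\prod_jf(y_j-r_\tau(\mathbf y_{j-1}))$. Let $\mathcal Q$ be a class of measurable functions on $\mathbb R^m$ and $h_{\tau,q}=q\circ\varrho_\tau$. Then $\kappa(q)$ is the conditional expectation of Section 1.

ASSUMPTION P. For $j=1,\dots,m$, the map $\tau\mapsto r_\tau(\mathbf Y^\vartheta_{j-1})$ is differentiable in quadratic mean at $\vartheta$, with derivative $\dot r_j$. The class $\mathcal Q$ has envelope $U(\mathbf y)=c(1+|\mathbf y|)^\gamma$. If $\gamma>0$, then also
$$|r_\tau(\mathbf u)|\le c(1+|\mathbf u|)\qquad\text{for $\tau$ near $\vartheta$}.\tag{3.1}$$

LEMMA 3.1. *Under Assumptions F and P, conditions (2.3) and (2.4) hold with $\Psi_q=E[q(Y^\vartheta)\sum_j\dot r_j\ell(\varepsilon_j)]$. As $\tau\to\vartheta$, we have $\int U^2|p_\tau-p_\vartheta|\to0$, $Y^\tau\to Y^\vartheta$ in probability, and $h_{\tau,q}\to h_{\vartheta,q}$ in $L_2(F^m)$ for each $q$.*

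PROOF. Under (3.1) we have $|Y^\tau|\le c(1+\sum_j|\varepsilon_j|)$, which gives (2.3). Finite Fisher information implies
$$\int\Big(\sqrt{f(y-u)}-\sqrt{f(y)}-\tfrac u2\ell(y)\sqrt{f(y)}\Big)^2dy=u^2\omega(u),$$
with $\omega$ bounded and $\omega(u)\to0$ as $u\to0$.

Telescope $\sqrt{p_\tau}-\sqrt{p_\vartheta}$ so that, in the $j$th term, the earlier factors are taken at $\vartheta$ and the later ones at $\tau$. The later factors are roots of conditional densities, so they do not affect $L_2$-norms. They also converge in measure to their values at $\vartheta$. By Assumption P and the last display, the $j$th term is therefore
$$\tfrac12(\tau-\vartheta)^\top\dot r_j\,\ell(y_j-r_\vartheta(\mathbf y_{j-1}))\sqrt{p_\vartheta}+o(|\tau-\vartheta|)\qquad\text{in }L_2.$$

Thus $p_\tau$ is Hellinger differentiable. Since $U^2(Y^\tau)$ has an integrable bound, $\int U^2|p_\tau-p_\vartheta|\to0$. By Lemma 7.2 of [7], these two properties imply that $\int qp_\tau$ is differentiable uniformly over $|q|\le U$. This is (2.4).

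If random vectors converge in probability and their laws converge in total variation, then Lusin's theorem shows that any measurable function of them converges in probability. Convergence of the laws also gives $(r_\tau-r_\vartheta)(\mathbf Y^\tau_{j-1})\to0$ in probability. Induction on $j$ now yields $Y^\tau\to Y^\vartheta$ and then $q(Y^\tau)\to q(Y^\vartheta)$ in probability. The last convergence is dominated in $L_2$. □

THEOREM 3.1. *Suppose Assumptions F, R and P hold and $\bar{\mathcal H}$ is pregaussian. If $m\ge2$, suppose also (2.5). Then the conclusions of Theorem 2.1 hold.*

PROOF. Only (2.10) for $m=1$ remains to be checked. Here $\bar h_{\tau_n,q}=\bar h_{\vartheta,q}(\cdot+u_n)$, where $u_n=r_{\tau_n}(\mathbf x)-r_\vartheta(\mathbf x)=o(b)$. By Lemma 2.1, the operators
$$T_ng=(g(\cdot+u_n)-g)\mathbf 1_{\Gamma_n}$$
eventually have norm at most $3$ on $L_2(F)$. They tend to zero on continuous functions with compact support, and hence on each $g$. Approximating $\bar{\mathcal H}$ by a finite set gives $\limsup w(T_n\bar{\mathcal H})\le3\delta$ for every $\delta>0$. □

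EXAMPLE 3.1. Let $m=1$ and $1/2<\beta<1$. Let $\mathcal Q$ consist of the indicators of Borel sets $S$ with $|S\triangle(S+t)|\le|t|^\beta$ for $|t|\le1$; compare the Besov classes in [3]. Here $\bar{\mathcal H}=\mathcal Q$. This class contains all finite sets, so it is not even Glivenko–Cantelli, and [7] does not apply.

The coefficients of $\mathbf 1_S$ for the Haar wavelets $e_{jk}$ of level $j\ge0$ have absolute sum at most $2^{j(1/2-\beta)}$. Since $\|e_{jk}\|_2^2\le\|f\|_\infty$ and $\sum_k\|e_{jk}\|_2^2=2^j$, we have $E\sup_k|W(e_{jk})|\le c_\nu2^{j/\nu}$ for every $\nu\ge2$. Also $\sum_kF([k,k+1))^{1/2}<\infty$. Taking $1/\nu<\beta-1/2$, we see that the tails of the Haar expansion have arbitrarily small $w$. Thus $\bar{\mathcal H}$ is pregaussian and Theorem 3.1 applies.

**4. Conditional distribution functions and total variation.** We first give a condition on $\mathcal Q$ alone.

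THEOREM 4.1. *Suppose Assumptions F, R and P hold. Let $\mathsf N(\delta)$ be the supremum, over probability measures $\nu$ with $U\in L_2(\nu)$, of the $L_2(\nu)$-covering number of $\mathcal Q$ at radius $\delta\|U\|_{L_2(\nu)}$. If $\int_0^1(\log\mathsf N(\delta))^{1/2}d\delta<\infty$, then the conclusions of Theorem 2.1 hold for every lag $m$.*

PROOF. The map $h\mapsto\bar h$ from $L_2(F^m)$ to $L_2(F)$ has norm at most $m$. For $\tau$ near $\vartheta$, the class $\{\bar h_{\tau,q}:q\in\mathcal Q\}$ is therefore covered by $\mathsf N(\delta)$ balls of radius $c\delta$. Dudley's entropy bound shows that $\bar{\mathcal H}$ is pregaussian. It also gives (2.5), provided $h_{\tau,q}\to h_{\vartheta,q}$ in $L_2(F^m)$ uniformly in $q$.

To see this uniformity, take a finite $\delta$-net of $\mathcal Q$ in $L_2(p_\vartheta)$. By Lemma 3.1 it is a $2\delta$-net in $L_2(p_\tau)$ for $\tau$ near $\vartheta$, and convergence holds at each net point. □

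This covers all Vapnik–Červonenkis classes, and so the joint conditional distribution function of $(X_{n+1},\dots,X_{n+m})$. Compared with Theorems 3.2, 5.1 and 5.2 of [7], the lag is arbitrary, $f$ need not be Lipschitz, and conditions (4.2), (5.1) and (5.3) of that paper are not needed.

Now let $m\ge2$, and let $\mathcal Q$ consist of all measurable functions of $y_m$ bounded by one. The norm of $\ell_\infty(\mathcal Q)$ is then the total variation norm for the conditional law of $X_{n+m}$. Put $\rho_\tau=r_\tau(\mathbf Y^\tau_{m-1})$ and
$$\mathcal N(g)=\int\Big(\int g^2(y-z)f(z)\,dz\Big)^{1/2}dy.$$

THEOREM 4.2. *Suppose Assumptions F, R and P hold with $\gamma=0$, together with (3.1). If $\rho_\vartheta$ has a density $g_\vartheta$ with $\mathcal N(g_\vartheta)<\infty$, then $\bar{\mathcal H}$ is pregaussian. Otherwise $w(\bar{\mathcal H})=\infty$. In the first case, the conclusions of Theorem 2.1 hold if $\rho_\tau$ has densities $g_\tau$ with $\mathcal N(g_\tau-g_\vartheta)\to0$ as $\tau\to\vartheta$.*

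PROOF. For a kernel $k$ put $\|k\|_*=\int\|k(y,\cdot)\|_2\,dy$. The class $\{\int q(y)k(y,\cdot)\,dy:|q|\le1\}$ has $w\le\|k\|_*$. If this norm is finite, approximation of $y\mapsto k(y,\cdot)$ by simple functions shows that the class is pregaussian. We have
$$\bar h_{\tau,q}(z)=Eq(\rho_\tau+z)+\int q(y)k_\tau(y,z)\,dy,\qquad k_\tau(y,z)=\sum_{j<m}E(f(y-\rho_\tau)\mid\varepsilon_j=z).$$
The Cauchy–Schwarz inequality gives
$$\|k_\tau\|_*^2\le c\,E\int(1+y^2)f^2(y-\rho_\tau)\,dy\le c(1+E\rho_\tau^2)<\infty.$$
The same bound for differences, with Lemma 3.1 and dominated convergence, gives $\|k_\tau-k_\vartheta\|_*\to0$. If $\rho_\tau$ has density $g_\tau$, the first term of $\bar h_{\tau,q}$ has kernel $g_\tau(y-z)$, with norm $\mathcal N(g_\tau)$. This proves the positive assertions.

Conversely, let $w(\bar{\mathcal H})<\infty$. Then the class of first terms has finite $w$. Consider the $L_2(F)$-valued measure $M(S)=P(\rho_\vartheta+\cdot\in S)$. Taking $q=\sum_i\pm\mathbf 1_{S_i}$ with disjoint $S_i$ shows that $\sum_i\|M(S_i)\|_2\le c$. Thus $M$ has finite variation. By Fubini's theorem it vanishes on Lebesgue null sets.

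Hilbert spaces have the Radon–Nikodym property [2], so $M(S)=\int_Sk(y,\cdot)\,dy$ with $\|k\|_*<\infty$. For almost every $z$, the variable $\rho_\vartheta+z$ then has density $k(\cdot,z)$. Hence $g_\vartheta$ exists and $\mathcal N(g_\vartheta)=\|k\|_*$. □

EXAMPLE 4.1. Consider the threshold model $r_\vartheta(y)=\vartheta_1y\mathbf 1[y\le\xi]+\vartheta_2y\mathbf 1[y>\xi]$, with $\xi$ known and $\vartheta_1\vartheta_2\ne0$. The density of $Y^\tau_{m-1}$ is bounded by $\|f\|_\infty$. It is continuous in $\tau$ in $L_1$ with weight $1+y^2$, and hence in $L_2$ with this weight. A linear substitution in each regime transfers the latter property to $g_\tau$. Since $\mathcal N(g)^2\le c\int(1+y^2)g^2\,dy$, our estimator is $n^{1/2}$-consistent in total variation at every lag $m\ge2$.

EXAMPLE 4.2. Let $p=1$, and let $r_\vartheta$ be twice continuously differentiable near a point $y_0$ with $r_\vartheta'(y_0)=0$. This occurs for $r_\vartheta(y)=(\vartheta_1+\vartheta_2e^{-y^2})y$ when $\vartheta_1(\vartheta_1+\vartheta_2)<0$. The density of $Y^\vartheta_{m-1}$ is positive and continuous, so
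$$P(|\rho_\vartheta-r_\vartheta(y_0)|\le\delta)\ge c\delta^{1/2}\qquad\text{for small }\delta.$$
This excludes a locally square integrable density, which $\mathcal N(g_\vartheta)<\infty$ would require. By Theorem 5.1 below, no estimator is locally uniformly $n^{1/2}$-consistent in total variation, at any lag $m\ge2$. A nonvanishing derivative plays a similar role for convolution estimators in regression [12].

**5. Efficiency.** We use the local alternatives $(\vartheta+n^{-1/2}u,\,f(1+n^{-1/2}v))$, with $u\in\mathbb R^d$ and $v\in\mathcal V$ bounded and Lipschitz. Such $v$ are dense in $\mathcal V$. As in [7], Section 6, we assume that the stationary law of $\mathbf X_0$ converges in total variation along them. The model is then locally asymptotically normal with scores $u^\top\dot r(\mathbf X)\ell(\varepsilon)+v(\varepsilon)$.

Let $\tilde\vartheta$ be efficient; constructions are in [4]. It is shown in [7], Section 6, that its influence function $\varphi$ is orthogonal to $\mathcal V$ and that $\bar h^\#_{\vartheta,q}+D_q^\top\varphi$ is the canonical gradient of $\kappa(q)$.

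An estimator $T_n$ is *regular* if $n^{1/2}(T_n-\kappa)$ has the same tight limit in $\ell_\infty(\mathcal Q)$ under all local alternatives, with $\kappa$ evaluated at the alternative. It is *efficient* if this limit is the process $Z$ of Theorem 2.1.

THEOREM 5.1. *Suppose Assumptions F and R hold and $\tilde\vartheta$ is efficient. Consider either functions $h_q$ that satisfy (2.3) and do not depend on $\tau$, or prediction under Assumption P, with (2.5) if $m\ge2$. Then the following are equivalent:*

(a) *$\bar{\mathcal H}$ is pregaussian;*

(b) *$\hat\kappa$ is efficient;*

(c) *a regular estimator exists.*

*Even without (2.5), (c) implies (a), and $w(\bar{\mathcal H})=\infty$ implies that for every estimator and every $t$,*
$$\sup_I\liminf_{n\to\infty}\max_IP\big(n^{1/2}\sup_q|T_n(q)-\kappa(q)|>t\big)\ge\tfrac12,$$
*where $I$ runs through finite sets of local alternatives.*

PROOF. Assume (a). By (2.10), $\sup_q\|\bar h_{\tau_n,q}-\bar h_{\vartheta,q}\|_2\to0$ for local sequences. With (2.4), this shows that a local alternative changes $n^{1/2}\kappa(q)$ by $\Psi_q^\top u+E[\bar h_{\vartheta,q}(\varepsilon)v(\varepsilon)]+o(1)$, uniformly in $q$. Asymptotic tightness persists under contiguous laws. Le Cam's third lemma and (2.7) identify the finite-dimensional limits as those of $Z$. This gives (b), and (b) implies (c).

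For the other assertions take $u=0$. In this submodel the canonical gradients are $\bar h^\#_{\vartheta,q}$. By the convolution theorem ([14], Theorem 3.11.2), the existence of a regular estimator implies that of a tight Gaussian process with their covariance. Since $\bar h_{\vartheta,q}-\bar h^\#_{\vartheta,q}$ ranges over a bounded two-dimensional set, (a) follows.

By the local asymptotic minimax theorem ([14], Theorem 3.11.5), the displayed quantity is at least $P(\max_{\mathcal Q_0}|W(\bar h^\#_{\vartheta,q})|>t)$ for each finite $\mathcal Q_0\subset\mathcal Q$. The mean of a Gaussian supremum norm is at most an absolute constant times its median. So if $w(\bar{\mathcal H})=\infty$, this probability is at least $1/2$ for a suitable $\mathcal Q_0$. □

It remains to discuss (2.5) for $m\ge2$. We first show that it is forced by efficiency on an open set.

PROPOSITION 5.1. *Let $\gamma=0$. Suppose Assumptions F, R and P hold at $(\tau,f)$ for all $\tau$ in an open set $\Theta$, and the law of the sample is continuous in $\tau$ in total variation. If some estimator is efficient at all these points, then (2.5) holds on a dense $G_\delta$ subset of $\Theta$. If its convergence is uniform in $\tau$ in the bounded Lipschitz metric, then (2.5) holds throughout $\Theta$.*

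PROOF. For fixed $n$, the law of the standardized error is continuous in $\tau$ in the bounded Lipschitz metric. Its pointwise limit, the law of $Z=Z_\tau$, is thus continuous on a dense $G_\delta$ set by Baire's theorem. It is continuous everywhere if the convergence is uniform.

Let $\vartheta$ be a continuity point and $\tau_k\to\vartheta$. Then $Z_{\tau_k}$ is asymptotically tight. For each $\delta>0$ there is thus a map $\pi:\mathcal Q\to\mathcal Q$ with finite range such that $\sup_q|Z_\tau(q)-Z_\tau(\pi q)|$ has median at most $\delta$, both for $\tau=\vartheta$ and for $\tau=\tau_k$ with $k$ large. Its mean is then at most $c\delta$.

The process $Z_\tau$ is the sum of $W(\bar h^\#_{\tau,q})$ and an independent centered process. Jensen's inequality gives $w(\{\bar h^\#_{\tau,q}-\bar h^\#_{\tau,\pi q}:q\in\mathcal Q\})\le c\delta$. Applying Lemma 3.1 to the finitely many $\pi q$ proves (2.5) for the functions $\bar h^\#$.

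The two coefficients of $\bar h_{\tau,q}-\bar h^\#_{\tau,q}$ are multiples of the integrals of $q$ against $p_\tau$ and $p_\tau\sum_j(y_j-r_\tau(\mathbf y_{j-1}))$. These two functions converge in measure and have constant $L_1$-norms. By Scheffé's lemma the coefficients converge uniformly in $q$, and (2.5) follows. □

Thus, whenever any estimator is efficient on $\Theta$, ours is efficient outside a meager set. The next result shows that no estimator removes the continuity condition altogether.

THEOREM 5.2. *In the model $X_i=\vartheta X_{i-1}+\varepsilon_i$, take $m=2$ and $\mathbf x=0$. There are a bounded countable class $\mathcal Q$ and a set of parameters $(\vartheta,f)$ with the following properties. At each of these parameters Assumptions F, R and P hold and $\bar{\mathcal H}$ is pregaussian. No estimator is efficient at all of them.*

PROOF. Put $a_j=2^{4^j}$ and $\omega_j=a_j^3$ for $j\ge1$, and let $\Lambda_j=a_j^{-1}\mathbb Z\cap(-1,1)$. Let $\mathcal Q$ consist of the functions
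$$q_{j,\zeta}(y_1,y_2)=\sin(y_1)\sin(\omega_j(y_2-\zeta y_1)),\qquad j\ge1,\ \zeta\in\Lambda_j.$$
Let $f_0$ be the standard normal density. With each finite or infinite sequence $j_1<j_2<\cdots$ associate the parameter
$$\vartheta=\sum_k\frac{2^{-k}}{\omega_{j_k}},\qquad f(y)\propto f_0(y)\Big(1+\sum_k\frac{2^{-k}}{\omega_{j_k}}\cos(\omega_{j_k}y)\Big).$$
The factor in parentheses is within $1/4096$ of one and has derivative bounded by one. Hence the three assumptions hold.

Put $\phi(t)=E\cos(t\varepsilon)$ and $\chi(t)=E[\sin(\varepsilon)\sin(t\varepsilon)]$. For $t=\omega_j(\vartheta-\zeta)$, symmetry of $f$ gives
$$\kappa(q_{j,\zeta})=\chi(t)\phi(\omega_j),\qquad \bar h_{\vartheta,q_{j,\zeta}}(y)=\phi(\omega_j)\sin(y)\sin(ty)+\chi(t)\cos(\omega_jy).\tag{5.1}$$
Since $f'$ is integrable, $|\phi(t)|\le c/|t|$ and $|\chi(t)|\le c\min(|t|,1/|t|)$.

The sum of the terms of $\vartheta$ with $j_k<j$ belongs to $\Lambda_j$, because $2^k\omega_{j_k}$ divides $a_j$. For this $\zeta$, the value of $t$ is
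$$t_j=\sum_{k:\,j_k\ge j}2^{-k}\omega_j/\omega_{j_k}\le1,\qquad\text{and}\qquad\sum_jt_j\le2.$$
For the at most $2a_j$ other points of $\Lambda_j$ we have $|t|\ge a_j^2-1$. Therefore $\sum_q\|\bar h_{\vartheta,q}\|_2<\infty$, and $\bar{\mathcal H}$ is pregaussian.

Suppose $T_n$ is efficient at the parameters of all finite sequences. We construct an infinite sequence at whose parameter $T_n$ is not even $n^{1/2}$-consistent.

Let $j_1,\dots,j_{k-1}$ be chosen, with parameter $(\vartheta,f)$. For all later $j$ we have $\vartheta\in\Lambda_j$; put $q_j=q_{j,\vartheta}$. By (5.1), $\kappa(q_j)=0$, the projection of $q_j$ vanishes, and $\Psi_{q_j}=\chi'(0)\omega_j\phi(\omega_j)\to0$. Hence $Z(q_j)\to0$ almost surely. With $n_j=(k4^k\omega_j)^2$, the portmanteau theorem gives
$$n_j^{1/2}T_{n_j}(q_j)\to0\quad\text{in probability as }j\to\infty.\tag{5.2}$$

Let $(\vartheta_j,f_j)$ be the parameter obtained by appending $j_k=j$. Its laws at the sample sizes $n_j$ are contiguous to those of $(\vartheta,f)$, for three reasons:

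- The stationary laws converge in total variation.
- We have $n_j^{1/2}(\vartheta_j-\vartheta)=k2^k$, so Step 1 in the proof of Theorem 2.1 covers the change of $\vartheta$.
- We have $\|f_j/f-1\|_\infty=O(n_j^{-1/2})$, so the likelihood ratio for the change of $f$ has bounded second moment.

Thus (5.2) also holds under $(\vartheta_j,f_j)$.

For $f_0$ we have $\chi(t)=e^{-(1+t^2)/2}\sinh t$. It follows that $\chi(t)\ge t/2$ on $[0,1/2]$ for all our densities. For $f_j$, direct integration gives $\phi(\omega_j)\ge2^{-k}/(3\omega_j)$. So at $(\vartheta_j,f_j)$, formula (5.1) with $t=2^{-k}$ yields $n_j^{1/2}\kappa(q_j)\ge k/6$.

We can therefore fix $j_k=j$ so that the standardized error at $q_j$ and sample size $n_j$ exceeds $k/7$ with probability greater than $3/4$. Require all later indices to be so large that they change the law of this sample by less than $1/4$ in total variation, and change $\kappa(q_j)$ by less than $n_j^{-1/2}$. At the parameter of the resulting infinite sequence, for every $k$, the standardized error at the $k$th sample size exceeds $k/7-1$ with probability greater than $1/2$. □

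**6. Technical details.**

PROOF OF LEMMA 2.1. For an interval $A$, let $N_A$ be its count and put
$$V_A=\sup_AV,\qquad J(A)=\int_A\ell^2\,dF,\qquad g_A=\frac1{F(A)}\int_Ag\,dF.$$
If $|A|\le1$, then $V_A\le c\inf_AV$. We shall use the inequality
$$\int_A\Big|\frac{F(A)}{|A|}-f\Big|\,dy\le|A|\int_A|f'|\,dy.\tag{6.1}$$

*Ordinary histograms.* Let $f^*$ be the histogram with bin width $\beta\le1$, and put $f^\circ=\sum_AN_Af\mathbf 1_A/(nF(A))$. Then
$$E\|f^*-f^\circ\|_V\le c\beta\|f'\|_V,\qquad E\|f^\circ-f\|_V\le\sum_AV_A(F(A)/n)^{1/2}\le c(n\beta)^{-1/2}.\tag{6.2}$$
The first bound follows from (6.1). The last follows from the Cauchy–Schwarz inequality with weights $(1+|y|)^\alpha$, where $\alpha>1$ and $E[(1+|\varepsilon|)^\alpha V^2(\varepsilon)]<\infty$. Under Assumption F we may take $\alpha=2$.

With $\beta=n^{-1/3}$ we obtain the stated rate. The integral of $|y|V|f^*-f|$ over $|y|\le t$ is at most $t\|f^*-f\|_V$. Over $|y|>t$ its mean is at most $cE[(1+|\varepsilon|)V(\varepsilon);|\varepsilon|>t-1]$, which is small for large $t$. This proves the assertions on $f_n^*$.

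*Good blocks.* The definitions of $L$ and $b$ give
$$L^{1+\gamma}/b=n^{1/2},\qquad L^\gamma b^2=n^{-1/2},\qquad L^\gamma(Lb)^{1/2}=1.\tag{6.3}$$
By the moment assumption, $E[V(\varepsilon);|\varepsilon|>t]=o(t^{-2-3\gamma})$, while $L^{2+3\gamma}=n^{1/2}$. We can thus choose $\theta_n\to0$ with $\theta_n\le1$ and
$$E[V(\varepsilon);|\varepsilon|\ge\theta_nL-1]=o(n^{-1/2}).$$

Let $C^+$ be the union of a block $C$ and its two neighbors. Call $C$ *good* if $C\subset[-\theta_nL,\theta_nL]$ and $\sup_{C^+}f\le4\inf_{C^+}f$. Let $\Gamma_n$ be the union of the good blocks. There are at most $2\theta_nL/b$ of them, and $V\le cL^\gamma$ on them. The asserted bound on $f(y)/f(y+u)$ holds by construction.

Suppose a block in $[-\theta_nL,\theta_nL]$ is not good. Then
$$\sup_{C^+}\sqrt f\le2\int_{C^+}|(\sqrt f)'|\,dy\le(3bJ(C^+))^{1/2},$$
so $F(C)\le3b^2J(C^+)$. By (6.3), these blocks contribute at most $cn^{-1/2}\sum J(C^+)$ to $\int Vf\,dy$. They eventually leave every compact set, since $f$ is positive and continuous. Hence $\sum J(C^+)\to0$, and
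$$E\int_{\Gamma_n^c}V(f_n+f)\,dy\le c\int_{\Gamma_n^c}Vf\,dy=o(n^{-1/2}).$$
From now on we may take $K=1$ and assume that all $g\in\mathcal G$ vanish outside $\Gamma_n$. By separability we may take $\mathcal G$ countable.

*Bias.* Let $\mathcal B$ be the $\sigma$-field recording the block of each observation. Given $\mathcal B$, the bins are fixed and the observations are independent. For a bin $A$ in a block $C$, the count $N_A$ is then binomial with mean $\lambda_A=N_CF(A)/F(C)$. Write $M_C=\lceil N_C^{1/2}\rceil$.

By (6.1), the contribution of $C$ to $\sup_g|\int gf_n\,dy-n^{-1}\sum_AN_Ag_A|$ has conditional mean at most
$$V_C\,\frac{N_C}{nF(C)}\,\frac b{M_C}\int_C|f'|\,dy\le V_C\,\frac{bN_C^{1/2}}{nF(C)}\,(F(C)J(C))^{1/2}.$$
Since $EN_C^{1/2}\le(nF(C))^{1/2}$, its mean is at most $V_Cbn^{-1/2}J(C)^{1/2}$. By the Cauchy–Schwarz inequality and (6.3), the sum over good blocks is at most
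$$cL^\gamma bn^{-1/2}(\theta_nL/b)^{1/2}=c\,\theta_n^{1/2}n^{-1/2}.$$

*Gaussian comparison.* Let $C(i)$ and $A(i)$ be the block and the bin of $\varepsilon_i$. Then
$$\sum_AN_Ag_A-nEg(\varepsilon)=\sum_i\big(g_{C(i)}-Eg(\varepsilon)\big)+\sum_i\big(g_{A(i)}-g_{C(i)}\big).$$
The terms of the first sum are independent and centered. So are those of the second, given $\mathcal B$. Symmetrize each sum and replace the random signs by standard normal multipliers. This bounds the expected supremum by
$$\sqrt{2\pi}\,\Big(E\sup_g\Big|\sum_CN_C^{1/2}\xi_Cg_C\Big|+E\sup_g\Big|\sum_AN_A^{1/2}\xi_Ag_A\Big|\Big),\tag{6.4}$$
where the $\xi$'s are independent standard normal given the data.

Call a block *heavy* if $N_C>2nF(C)$. Call a bin *heavy* if its block is heavy or $N_A>2\lambda_A$. All other bins satisfy $N_A\le4nF(A)$.

For any finite family of disjoint intervals $A$, the process $\sum_AF(A)^{1/2}\xi_Ag_A$ is distributed as $W$ applied to the orthogonal projection $\sum_Ag_A\mathbf 1_A$ of $g$. Its expected supremum is thus at most $w(\mathcal G)$. By the contraction principle, the blocks and bins that are not heavy contribute to (6.4) at most
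$$\sqrt{2\pi}\,(\sqrt2+2)\,n^{1/2}w(\mathcal G)\le9n^{1/2}w(\mathcal G).$$

Let $N$ be binomial with mean $\lambda$. On $\{N>2\lambda\}$ we have $N\le2(N-\lambda)$. The second and fourth central moments are at most $\lambda$ and $\lambda+3\lambda^2$. Therefore
$$E[N;N>2\lambda]\le\min(2,8/\lambda).$$
In a nonempty good block, $\lambda_A\ge N_C/(4M_C)\ge M_C/16$. The expected number of observations in the heavy bins of a good block is therefore at most $2+M_C\cdot128/M_C=130$. Since $N^{1/2}\le N$ for counts, heavy blocks and bins contribute to (6.4) at most
$$cL^\gamma\,\theta_nL/b=c\,\theta_nn^{1/2}.$$
Division by $n^{1/2}$, together with the bounds for the bias and for $\Gamma_n^c$, proves (2.6).

*Rate in the $V$-norm.* Take for $\mathcal G$ all $g$ with $|g|\le V$, and bound (6.4) term by term. We have $\sum_{A\subset C}N_A^{1/2}\le(M_CN_C)^{1/2}\le2N_C^{3/4}$. Consequently,
$$E\|f_n-f\|_V\le\frac cn\sum_CV_C(nF(C))^{3/4}+o(n^{-1/2}).$$
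With $y_C\in C$, Hölder's inequality gives
$$\sum_CV_CF(C)^{3/4}\le\Big(\sum_CV_C^{4/3}(1+|y_C|)^{2/3}F(C)\Big)^{3/4}\Big(\sum_C(1+|y_C|)^{-2}\Big)^{1/4}\le cb^{-1/4}.$$
Thus $E\|f_n-f\|_V=O((nb)^{-1/4})$. This is $o(n^{-1/6})$, because $(1+2\gamma)/(4+6\gamma)<1/3$. □
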